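# Integrable Lagrangian systems polynomial in the velocity: complete classification and higher symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lagrangians $\mathscr L(x,q,q_x,q_{xx},q_t)$, polynomial of any degree in $q_t$, whose Euler–Lagrange equations have a nontrivial formal recursion operator. We also determine which of them have higher symmetries. This extends the classification of Caparrós Quintero and Hernández Heredero, which covers quadratic Lagrangians without explicit $x$, and settles the two families they left undecided. One family is linear after a hodograph transformation. The other satisfies every integrability condition for all values of its two arbitrary functions, but has higher symmetries only when one of them is constant.

## 1. Introduction and motivation

We study the Lagrangian densities
$$\mathscr L=\sum_{j=0}^N L_j(x,q,q_x,q_{xx})\,q_t^{\,j},\qquad N\ge2,\quad L_N\neq0,\quad \frac{\partial^2\mathscr L}{\partial q_{xx}^2}\ne0. \tag{1.1}$$
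Their Euler–Lagrange equations have the form
$$q_{tt}=f(x,q,q_x,q_{xx},q_{xxx},q_{xxxx};q_t,q_{xt}). \tag{1.2}$$
The class contains forms of the nonlinear Schrödinger, Boussinesq and Landau–Lifshitz equations [2, 3].

The symmetry approach [4] was applied to (1.1) by Caparrós Quintero and Hernández Heredero [1], for $N=2$ and no explicit $x$; see also the review [5]. From the first integrability conditions they obtained eight families (L1)–(L8), by a computation that they only outline. They proved six of the families integrable. The undecided ones are
$$\mathscr L=\frac{(q_t+a(q)q_x)^2}{2}+\frac{q_{xx}^2}{2q_x^4}+a'(q)q_x\log q_x+d(q), \tag{L4}$$
$$\mathscr L=\frac{q_t^2}{2q_x}+\frac{b(q)}{q_x}q_t+\frac{q_{xx}^2}{2a(q)^4q_x^5}+\frac{d_2(q)}{q_x}. \tag{L7}$$
For (L4) with $a'\ne0$ they found no higher symmetry up to order five. They expected an integrability condition of very high order to fail.

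We prove the following.

- A Lagrangian (1.1) has a nontrivial formal recursion operator if and only if it is equivalent to one of eight normal forms (Theorem 1).
- The expected obstruction for (L4) does not exist. Nevertheless, for $a'\neq0$ there is no higher symmetry of any order. For $a'=0$ we find all the symmetries (Theorem 2).
- A Lagrangian (1.1) has either no higher symmetries or symmetries of unbounded order, if it passes the formal test. Unbounded order forces $N=2$ (Theorem 3).

The nonlinear systems (N2)–(N6) in our list are known. What is new is the completeness of the list in the class (1.1) and the analysis of the families (N7) and (N8). Formal recursion operators without a hierarchy of symmetries were found earlier for Bakirov's system [6, 7].

Section 2 discusses formal recursion operators, and Section 3 derives a normal form and the integrability conditions. Section 4 contains the classification. Section 5 treats the recursion operators and symmetries of each case, and Section 6 concludes.

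## 2. Formal recursion operators

All functions are complex analytic, are considered locally at generic points, and do not depend explicitly on $t$. We write
$$v=q_x,\qquad w=q_{xx},\qquad y=q_t,\qquad q_j=D^jq,$$
where $D$ is the total $x$-derivative. The Euler operator with respect to $q$ is $E$, and $\dagger$ denotes the formal adjoint.

We write $g_1\equiv g_2$ if $g_1-g_2\in\operatorname{Im}D$, and call $g$ *trivial* if $g\equiv0$. A function $\varrho$ is *conserved*, with *flux* $\sigma$, if $D_t\varrho=D\sigma$. We often use the fact that a trivial function is affine in its highest derivatives.

The linearisation operator of (1.2) is
$$\mathcal J=D_t^2-\mathcal VD_t-\mathcal U,\qquad \mathcal U=u_4D^4+u_3D^3+\cdots,\qquad \mathcal V=\nu_1D+\nu_0,$$
with $u_4=\mathscr L_{ww}/\mathscr L_{yy}$. A *symmetry* is a differential function $Q$ with $\mathcal JQ=0$. We call it *higher* unless it has the form $\lambda q_t+g(x,q,q_x)$ with $\lambda$ constant.

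As in [1], a *formal recursion operator* is a matrix $\mathbf R$ of pseudodifferential series such that
$$\mathbf R_t=[\mathbf F,\mathbf R],\qquad \mathbf F=\begin{pmatrix}0&1\\ \mathcal U&\mathcal V\end{pmatrix}.$$

We use formal diagonalisation [4]. The series $D_t-S$ is a right factor of $\mathcal J$ if and only if
$$S_t+S^2-\mathcal VS=\mathcal U. \tag{2.1}$$
This equation has exactly two solutions $S_\pm=\pm\sqrt{u_4}D^2+\cdots$, whose coefficients are found recursively without integration. The matrix $\begin{pmatrix}1&1\\S_+&S_-\end{pmatrix}$ conjugates $D_t-\mathbf F$ to $D_t-\operatorname{diag}(S_+,S_-)$.

In this gauge the off-diagonal entries of $\mathbf R$ satisfy $X_t=S_\pm X-XS_\mp$. Comparing orders shows that they vanish. Thus formal recursion operators are pairs $(R_+,R_-)$ with
$$(R_\pm)_t=[S_\pm,R_\pm]. \tag{2.2}$$
Pairs of constants are always solutions.

**Definition.** A Lagrangian is *formally integrable* if (2.2) has a nonconstant solution for at least one sign.

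We use the following standard result ([4]; [1, Proposition 3]): an equation with symmetries of unbounded order is formally integrable.

**Proposition 1.** *If (1.1) is formally integrable, then (2.2) has solutions $\Lambda_\pm=u_4^{1/4}D+\cdots$ for both signs. All solutions are series in $\Lambda_\pm$ with constant coefficients.*

*Proof.* A solution of order $n$ has leading coefficient $cu_4^{n/4}$ with $c$ constant. Subtracting a constant if necessary and taking a root gives $\Lambda$ for one sign. Successive subtraction of powers of $\Lambda$ gives the last assertion.

It remains to relate the two signs. Put $W=\mathcal V-S_+$ and $\ell=\mathscr L_{yy}$, so that $\mathcal J=(D_t-W)(D_t-S_+)$. The operator $\ell\mathcal J$ is self-adjoint. Hence $\ell^{-1}(D_t+W^\dagger)\ell$ is a right factor of $\mathcal J$, and its leading term shows that it equals $D_t-S_+$. On the other hand, (2.1) gives
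$$(D_t-W)(S_--S_+)=(S_--S_+)(D_t-S_-).$$
So $D_t-S_-$ is conjugate to $-(D_t-S_+)^\dagger$. This gives an order-preserving bijection between the solutions for the two signs. ∎

Formal integrability is therefore the existence of the whole algebra of formal recursion operators described in [1, §4]. We shall use it in the form proposed by Chen, Lee and Liu [8].

**Proposition 2.** *For a formally integrable Lagrangian there are series*
$$\rho=\sum_{j\ge-1}\rho_jk^{-j},\qquad \sigma=k^2+\sum_{j\ge-1}\sigma_jk^{-j},\qquad \rho_{-1}=u_4^{-1/4},$$
*whose coefficients are differential functions, such that $D_t\rho=D\sigma$ and $\exp\int(\rho\,dx+\sigma\,dt)$ formally solves the linearised equation.*

*Proof.* Write each pseudodifferential series as $\sum g_j\Lambda_+^j$ and identify it with $\sum g_jk^j$. Let $\rho$ and $\sigma$ correspond to $D$ and $S_+$.

The maps $X\mapsto D\circ X$ and $X\mapsto X_t+XS_+$ commute with each other. By (2.2) they also commute with right multiplication by $\Lambda_+$. They therefore become the commuting operators $D+\rho$ and $D_t+\sigma$. Equation (2.1) says that $\mathcal J$, with these substituted for $D$ and $D_t$, annihilates $1$. ∎

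When $u_4=1$, the substitutions $k\mapsto k+ck^{-j-1}$ let us choose the integration constants in the fluxes $\sigma_j$ successively and arbitrarily. We take $\sigma_{-1}=0$.

Two Lagrangians are *equivalent* if they are related by a contact transformation of $(x,q,q_x)$, constant rescalings of $t$ and $\mathscr L$, and addition of total derivatives. A contact transformation multiplies $q_t$ by a function of $(x,q,v)$, so it preserves the class (1.1) and the degree $N$. It changes $\mathcal J$ only by left and right multiplication by functions. Hence it preserves formal integrability and maps symmetries to symmetries.

## 3. Integrability conditions

Put $p=\mathscr L_y$ and $H(x,q,v,w,p)=py-\mathscr L$. Then
$$q_t=H_p,\qquad p_t=-E(H),\qquad H_{pp}H_{ww}-H_{pw}^2=-u_4\neq0.$$

**Lemma 1.** (a) *A conserved density $\varrho(x,q,v,w,p)$ is a linear combination of $H,p,w,1$ with coefficients depending on $(x,q,v)$.*

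(b) *A conserved density that depends only on $x$ and the $q_j$ is trivial.*

*Proof.* (a) We have
$$D_t\varrho\equiv H_pE(\varrho)-\varrho_pE(H)\equiv D\varrho_p\,DH_w-D\varrho_w\,DH_p+\cdots,$$
where the omitted terms are affine in $p_x,w_x$. The part quadratic in $p_x,w_x$ must vanish. So $d\varrho_p\cdot dH_w=d\varrho_w\cdot dH_p$, with differentials taken in $(p,w)$.

Since $dH_p$ and $dH_w$ are independent, $d\varrho_p=\lambda\,dH_p$ and $d\varrho_w=\lambda\,dH_w$ for some $\lambda$. Exterior differentiation gives $d\lambda=0$, and the claim follows.

(b) The trivial function $E(\varrho)H_p$ contains no derivative of $p$, so it is independent of $p$. As $H_{pp}\ne0$, we get $E(\varrho)=0$. ∎

**Proposition 3.** *A formally integrable Lagrangian (1.1) is equivalent to a Lagrangian $G(x,q,v,z)$, where $z=q_t-q_{xx}$ and $G$ is a polynomial of degree $N$ in $z$.*

*Proof.* As polynomials in $y$, $H$ has degree $N$ and $p$ has degree $N-1$. By Lemma 1(a), $\rho_{-1}$ is a polynomial in $y$ of degree $N$, $N-1$ or $0$. But $\rho_{-1}^4\mathscr L_{ww}=\mathscr L_{yy}$ has degree $N-2$, so $\rho_{-1}$ has degree $0$.

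By Lemma 1(b), $\rho_{-1}=D\xi(x,q,v)$. A contact transformation with $\bar x=\xi$ makes $u_4=1$. Now $\mathscr L_{yy}=\mathscr L_{ww}$, so
$$\mathscr L=F_+(z_+)+F_-(z_-),\qquad z_\pm=y\pm w.$$
The $F_\pm$ depend on $(x,q,v)$ as parameters. They are polynomials, because $2F_\pm''=\mathscr L_{yy}\pm\mathscr L_{yw}$. Put $f_\pm=F''_\pm$, so that $\ell=f_++f_-$.

The coefficient of $k^3$ in the linearised equation gives $4\rho_0=-u_3-\nu_1$. Here
$$u_3=2D\log\ell,\qquad \nu_1=2(D\mathscr L_{yw}-\mathscr L_{yv})/\ell .$$
Thus $\nu_1$ is conserved.

Grade monomials by the total number of $x$-derivatives falling on $z_\pm$. Up to terms of lower degree,
$$\frac{\nu_1}2=\frac{f_+'Dz_+-f_-'Dz_-}{\ell},\qquad D_tz_\pm=\pm D^2z_\pm+J,\qquad J=\frac{f_+'(Dz_+)^2-f_-'(Dz_-)^2}{\ell}.$$
With $\Omega=2f_+'f_-'/\ell^2$ we obtain, up to terms of degree at most two,
$$\tfrac12D_t\nu_1\equiv\Omega\,(D_tz_+Dz_--D_tz_-Dz_+)\equiv-D\Omega\,Dz_+Dz_-+\Omega J\,(Dz_--Dz_+).$$
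After integration by parts the omitted terms also contain only first derivatives of $z_\pm$. So the coefficient $-\Omega f_+'/\ell$ of $(Dz_+)^3$ vanishes, and $f_+'f_-'=0$.

Reversing $t$ if necessary, we may take $F_+$ at most quadratic. Write $z_+=z+2w$ and $z_+^2=z^2+4yw$. For $c=c(x,q,v)$, modulo total $x$- and $t$-derivatives, $cyw$ equals $y=z+w$ times a function of $(x,q,v)$, and $cw$ equals a function of $(x,q,v)$. This gives the required form. ∎

For this normal form $H=pw+h(x,q,v,p)$, where $h$ is the Legendre transform of $G$. The equations are
$$q_t=w+h_p,\qquad p_t=-p_{xx}+Dh_v-h_q. \tag{3.1}$$
Direct differentiation gives
$$D_t(vp)=D\Pi+h_x,\qquad \Pi=pw-vp_x+ph_p+vh_v-h, \tag{3.2}$$
$$D_tH=D\Theta,\qquad \Theta\equiv(h_v-2p_x)(w+h_p). \tag{3.3}$$

Put
$$a_1=h_{pv},\quad a_0=h_{pq},\quad A=h_{pp},\quad e=h_{vv},\quad g=Dh_{vq}-h_{qq},\quad \mathsf M=D^2+a_1D+a_0.$$
The linearisation of (3.1) is
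$$D_tQ=\mathsf MQ+AP,\qquad D_tP=-\mathsf M^\dagger P+D(eDQ)+gQ. \tag{3.4}$$
Substituting $Q=\exp\int(\rho\,dx+\sigma\,dt)$ and $P=(\tfrac12e+r)Q$ gives
$$\begin{gathered}\sigma=\rho^2+D\rho+a_1\rho+a_0+\tfrac12Ae+Ar,\\ (D_t+\sigma)r+(D+\rho)^2r-(D+\rho)(a_1r)+(a_0+\tfrac12Ae)r=K,\end{gathered} \tag{3.5}$$
where
$$K=g-\tfrac12\big(D_te+D^2e-D(a_1e)\big)-a_0e-\tfrac14Ae^2.$$
Hence $r=\frac12Kk^{-2}+\cdots$, and
$$\begin{gathered}\rho_0=-\tfrac12a_1,\qquad 4\rho_1=Da_1-\omega,\qquad 2\rho_2=\sigma_1-D\rho_1,\\ 2\rho_3\equiv\sigma_2-\rho_1^2-\tfrac12AK.\end{gathered} \tag{3.6}$$
Here $s$ denotes the flux of $a_1$, and
$$\omega=s-\tfrac12a_1^2+2a_0+Ae .$$
In particular, **$a_1$, $\omega$, and the flux $\theta$ of $\omega$ are all conserved.**

For $N=2$ we have
$$\mathscr L=\frac{(q_t-q_{xx}-B)^2}{2A}-C,\qquad h=\tfrac12Ap^2+Bp+C, \tag{3.7}$$
where $A,B,C$ depend on $(x,q,v)$.

**Lemma 2.** *Let $h$ be as in (3.7), and let $\alpha p+\zeta$ be conserved, where $\alpha$ and $\zeta$ depend on $(x,q,v)$. Then $\zeta_{vv}=0$ and $\alpha=cv+\eta(x,q)$ with $c$ constant. With $\Gamma=-c\,\partial_x+\eta\,\partial_q+(D\eta)\,\partial_v$,*
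$$\Gamma A=2\eta_qA, \tag{3.8}$$
$$\Gamma B-\eta_qB+D^2\eta-\eta_qw=A\,E(\zeta), \tag{3.9}$$
$$\Gamma C\equiv E(\zeta)(w+B). \tag{3.10}$$
*Moreover, $E(\zeta)$ depends only on $(x,q)$.*

*Proof.* The parts of $D_t(\alpha p+\zeta)$ of degrees $2,1,0$ in $p$ give
$$\begin{gathered}\alpha_vDA-AD\alpha_v-A_vD\alpha-\alpha A_q+2\alpha_qA=0,\\ -D^2\alpha-B_vD\alpha-\alpha B_q+\alpha_q(w+B)+\alpha_vD(w+B)+AE(\zeta)=0,\\ -C_vD\alpha-\alpha C_q+E(\zeta)(w+B)\equiv0.\end{gathered}$$
The coefficient of $w$ in the first line gives $\alpha_{vv}=0$. The coefficient of $w^2$ in the third gives $\zeta_{vv}=0$, so $E(\zeta)$ depends only on $(x,q)$. The coefficient of $w$ in the second is then $-2D\alpha_v$, so $\alpha_v$ is constant. The three lines now reduce to (3.8)–(3.10). ∎

## 4. Classification of integrable Lagrangian systems

**Theorem 1.** *A Lagrangian (1.1) is formally integrable if and only if it is equivalent either to (3.7) with one of the following choices,*

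| | $A$ | $B$ | $C$ | conditions |
|---|---|---|---|---|
| (N1) | $1$ | $b(x)q_x$ | $c_1(x)q_x^2+c_0(x)q^2$ | |
| (N2) | $1$ | $\epsilon q_x$ | $-\frac12q_x^3$ | |
| (N3) | $1$ | $q_x^2+\beta$ | $0$ | |
| (N4) | $q_x$ | $\frac12\mu q_x^2+\beta$ | $\frac12\delta q_x^2$ | $(\mu,\delta)\ne(0,0)$ |
| (N5) | $q_x^2$ | $\epsilon q_x+\beta$ | $\delta q_x^2$ | |
| (N6) | $q_x^2-1$ | $\epsilon q_x+\beta$ | $d(q)(q_x^2-\frac13)$ | $d'''+8dd'=0,\ \beta d'=0$ |
| (N7) | $q_x$ | $a(x)$ | $-2V(x)q_x$ | |

*or to*
$$\mathscr L=G\big(x,\;q_t-q_{xx}+V(x)q\big), \tag{N8}$$
*where $G$ is a polynomial of degree $N\ge3$ in its second argument. Greek letters denote constants, and the functions are otherwise arbitrary.*

We prove necessity here and sufficiency in Section 5.

### 4.1. Lagrangians of degree $N\geq3$

As functions of $z$, $p=G_z$ has degree $N-1\ge2$, while
$$h_{pv}=-G_{zv}/G_{zz},\qquad h_{pq}=-G_{zq}/G_{zz},\qquad h_{pp}=1/G_{zz}$$
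are $O(z)$. Lemma 1 therefore shows that a conserved density which is independent of $w$ and is $O(z)$ must be independent of $p$, and hence trivial.

Applied to $a_1$, this gives $h_{pv}=D\varphi(x,q)$. The transformation $\bar q=\psi(x,q)$ with $\psi_q=\exp(\varphi/2)$ makes $h_{pv}=0$.

Now $\omega=2h_{pq}+h_{pp}h_{vv}$ is independent of $p$, and so is $\omega_v=h_{pp}h_{vvv}$. Since $h_{pp}$ depends on $p$ and $h_{vvv}$ does not, $h_{vvv}=0$. The identity
$$D_t\chi(x,q)\equiv\chi_qz-\chi_{qq}v^2-\chi_{qx}v$$
lets us remove the term of $h$ quadratic in $v$. The linear term is removed by a total $x$-derivative.

Then $\omega=2h_{pq}$ is a trivial function of $(x,q)$, hence a function of $x$. So
$$h=F(x,p)-V(x)pq+C(x,q).$$
Here $\rho_1$ and $\rho_2$ depend only on $x$, and $4\rho_3\equiv F_{pp}C_{qq}$. This density must be independent of $p$, so $C\equiv c(x)q$. Adding $D_t(\chi(x)q)$ with $\chi''-V\chi=c$ removes $C$ and gives (N8).

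### 4.2. Quadratic Lagrangians: normalisations

Adding $D_t\chi(x,q)$ to (3.7) replaces $B$ by $B-\chi_qA$ and modifies $C$. We call this a *gauge*. If $C_q\equiv0$, we can arrange $C_q=0$ by adding a trivial function to $C$, and likewise for $C_x$.

Lemma 2, applied to $a_1=A_vp+B_v$, gives $B_{vvv}=0$ and $A_v=cv+\eta$. Under $\bar q=\psi(x,q)$ we have $\bar A=\psi_q^2A$, and $\eta$ becomes $\eta\psi_q-c\psi_x$. There are three cases.

- If $c\ne0$, we make $\eta=0$ and rescale $\mathscr L$ so that $c=2$. By (3.8), $A=v^2+\gamma(q)$. A change of $q$ makes $\gamma=0$ or $\gamma=-1$.
- If $c=0$ and $\eta\neq0$, we make $\eta=1$. By (3.8), $A=v+\gamma(x)$. Shifting $q$ by a function of $x$ gives $A=v$.
- If $c=\eta=0$, we make $A=1$.

### 4.3. The case $A=v^2+\gamma$

A gauge gives $B=\epsilon v+\beta$, with $\epsilon$ and $\beta$ functions of $(x,q)$. For $a_1$, equation (3.9) reads $-2B_x=A\epsilon_q$. So $\epsilon$ is constant and $\beta=\beta(q)$. By (3.10) we may take $C_x=0$. If $\gamma=0$, a change of $q$ and a gauge make $\beta$ constant.

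We have $s=2\Pi$ by (3.2). Up to a constant,
$$\omega=4H-4(\epsilon v+\beta)p+\zeta-2D(vp),\qquad \zeta=(AC_v)_v-6C+2\beta'.$$
Thus $-4\beta p+\zeta$ is conserved. Equation (3.8) gives $\gamma\beta'=0$, so $\beta$ is constant for both values of $\gamma$. Equations (3.9) and (3.10) give $E(\zeta)=0$ and $\beta C_q\equiv0$. Adding a trivial function to $C$, we obtain $\zeta=0$, that is,
$$(AC_v)_v=6C. \tag{4.1}$$
Equation (4.1) has no nonzero solution affine in $v$, so $\beta C_q=0$.

The term $(\epsilon v+\beta)p$ of $h$ only adds $\epsilon D+\beta\partial_q$ to $D_t$ on functions without explicit $x$. So it does not affect the next condition, and we omit it. That condition is the conservation of $\theta\equiv4\Theta$.

By (3.3), the part of $\Theta$ of degree at most one in $p$ is equivalent to $C_vw+(2q_3+AC_v)p$. Setting $p=0$ in $D_t\Theta\equiv0$ gives
$$E(C_vw)\,w-(2q_3+AC_v)E(C)\equiv0. \tag{4.2}$$
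After $q_3$ is removed by integration by parts, the coefficient of $w^3$ is $-C_{vvv}$. So $C_{vvv}=0$, and (4.1) gives $C=d(q)(v^2+\gamma/3)$. Then
$$E(C_vw)=2d''v^3+6d'vw,\qquad -E(C)=2dw+d'v^2-\tfrac13\gamma d',$$
and the left side of (4.2) is equivalent to $-\frac13\gamma(d'''+8dd')v^3$.

For $\gamma=-1$ we obtain (N6). For $\gamma=0$ and $\beta\ne0$, $d$ is constant and we obtain (N5).

For $\gamma=\beta=0$, the Lagrangian equals $((y-\epsilon v)^2+w^2)/(2v^2)-dv^2$ modulo total derivatives. The change $q=\psi(\bar q)$ replaces $d$ by $d\psi'^2+\{\psi,\bar q\}$, where the braces denote the Schwarzian derivative. We can make this zero, which gives (N5) again.

### 4.4. The case $A=v$

A gauge gives $B=\frac12\mu v^2+\beta$, with $\mu$ and $\beta$ functions of $(x,q)$. For $a_1=p+\mu v$, equation (3.9) reads $B_q=-\mu_xv$. So $\mu$ is constant and $\beta=\beta(x)$. By (3.10) we may take $C_q=0$. Then $s=-p_x+h_v+\mu q_t$, and
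$$\omega=D(\mu v-p)+2\mu vp+(vC_v)_v+\mu\beta.$$
Lemma 2 gives $(vC_v)_v=2\delta v+n(x)$, with $\delta$ constant and $\mu\beta'=0$. Hence
$$C=\tfrac12\delta v^2+n(x)v+l(x)\log v.$$

Suppose first that $(\mu,\delta)\ne(0,0)$. If $\mu\ne0$, then $\omega\equiv2\mu vp$. If $\mu=0$, then $\theta\equiv2\delta vp$. In both cases $vp$ is conserved, so (3.2) gives $\beta'=l'=n''=0$. The flux of $vp$ is
$$\Pi+n'q\equiv2(H-\beta p)-\tfrac12\delta v^2-3(nv+l\log v). \tag{4.3}$$

**Subcase $\mu\ne0$.** We get
$$\theta\equiv2\mu(\Pi+n'q)+2\delta q_t\equiv4\mu(H-\beta p)+2\delta vp-6\mu(nv+l\log v).$$
The densities $H$, $p$ and $vp$ are conserved. By Lemma 1(b), $nv+l\log v$ is trivial, so $l=n'=0$. This is (N4).

**Subcase $\mu=0$, with $\delta$ arbitrary.** Here
$$s=-p_x+\tfrac12p^2+C_v,\qquad e=\delta-l/v^2,\qquad 2\rho_1=p_x-\delta v-\tfrac12n,$$
and $4\rho_2=D(s-2\rho_1)-\delta q_t$. Consequently
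$$\begin{aligned}4\sigma_2&\equiv p_x^2-p_xC_v+ev_t-\delta(\Pi+n'q),\\ 4\rho_1^2&\equiv p_x^2-p_x(2\delta v+n)+\delta^2v^2+\delta nv,\\ -2AK&=v\big(D_te+D^2e-D(pe)\big)+\tfrac12v^2e^2.\end{aligned}$$
We have $2\delta v+n-C_v=ve$, and hence $D_t(ve)\equiv-ev_t$. Using also $v_t=v_{xx}+D(vp)+\beta'$, formula (3.6) gives
$$8\rho_3\equiv-e\beta'+\tfrac12v^2e^2-\delta^2v^2-\delta nv-\delta(\Pi+n'q).$$
By (4.3), which is needed only if $\delta\ne0$,
$$8\rho_3\equiv\frac{l(l+2\beta')}{2v^2}+\delta(2nv+3l\log v)-2\delta(H-\beta p).$$

If $\delta\ne0$, Lemma 1(b) gives $l=n'=0$, which is (N4).

If $\delta=0$, it gives $l(l+2\beta')=0$. Modulo total derivatives,
$$\mathscr L=\frac{(y-\beta)^2+w^2}{2v}-nv-(l+\beta')\log v. \tag{4.4}$$
The cases $l=0$ and $l=-2\beta'$ are therefore exchanged by $t\mapsto-t$, $\beta\mapsto-\beta$. We obtain (N7).

### 4.5. The case $A=1$

By Lemma 1(b), $a_1=B_v=D\varphi(x,q)$. So $s=\varphi_qq_t$ and $\omega\equiv2\varphi_qp+\zeta(x,q,v)$. Equation (3.8) gives $\varphi=\mu(x)q+\varphi_0(x)$. After a gauge,
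$$B=\tfrac12\mu v^2+(\mu'q+\varphi_0')v.$$
The coefficient of $v$ in (3.9) is $4\mu\mu'$, so $\mu$ is constant.

**Subcase $\mu\ne0$.** A scaling, a shift of $q$ by a function of $x$ and a gauge give $B=v^2$. Then $\omega=4p+2w+C_{vv}$. By Lemma 2 we may take
$$C=c_3v^3+c_2(x)v^2+n(x)v$$
with $c_3$ constant. Then
$$\theta\equiv(8v+6c_3)p+18c_3v^2+8c_2v,$$
and Lemma 2 gives $c_3=c_2'=n''=0$. A constant shift of $p$ yields $h=\frac12p^2+(v^2+\beta)p+nv$.

Now $\rho_1=-p$, $\rho_2=p_x-vp-\frac12n$ and $K\equiv-p^2$. Therefore
$$2\rho_3\equiv-(\Pi+n'q)-\tfrac12p^2\equiv-2(H-\beta p)+3nv.$$
So $n'=0$, which gives (N3).

**Subcase $\mu=0$.** Here $B=\epsilon(x)v$. The density $\omega=C_{vv}-\frac12\epsilon^2$ is trivial, so $C_{vv}=D\chi(x,q)$ and $\theta=\chi_q(p+w+B)$. Equation (3.8) gives $\chi=m(x)q+\chi_0(x)$. The coefficient of $v^2$ in (3.10) is $mm'$, so $m$ is constant.

If $m=0$, then $C\equiv c_1(x)v^2+c(x,q)$ and $4\rho_3\equiv c_{qq}$. So $c_{qqq}=0$ and the equation is linear. Shifting $q$ by a stationary solution gives (N1).

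If $m\neq0$, then (3.9) and (3.10) give $\epsilon'=0$ and $C_q\equiv0$. A scaling, a shift and a gauge yield
$$h=\tfrac12p^2+\epsilon vp-\tfrac23v^3+n(x)v.$$
Put $T=D_t-\epsilon D$, so that $Tq=w+p$ and $Tp=D(-p_x-2v^2+n)$. Equations (3.5) hold with $D_t,\sigma,a_1$ replaced by $T,\sigma-\epsilon\rho,0$. We keep the letter $\sigma$ for the new series and reparametrise $k$ so that $\sigma=k^2+O(k^{-1})$.

With $r=\sum_{j\geq2}r_jk^{-j}$, the second equation of (3.5) gives
$$r_2=2q_3+p_x-2v^2,\qquad r_3=-Dr_2,\qquad r_4\equiv-\tfrac12Tr_2\equiv2v\,Tv.$$
The first then gives, successively,
$$\rho_1=v,\qquad \rho_2=\tfrac12p,\qquad \rho_3=-Tv+\tfrac14n,\qquad 2\rho_4=-vp+2D(Tv)+(\text{a function of }x).$$
So $vp$ is conserved, $n''=0$, and
$$-2\sigma_4\equiv2pw+\tfrac12p^2-\tfrac43v^3+n'q.$$
Finally,
$$2\rho_5\equiv\sigma_4-2\rho_1\rho_3-\rho_2^2-r_4\equiv-(H-\epsilon vp)+nv.$$
Hence $n'=0$, and a scaling gives (N2). This proves necessity in Theorem 1.

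## 5. Recursion operators and symmetries of the Lagrangian systems

### 5.1. Lagr. (N1)–(N6)

System (N1) is linear and has the symmetries $D_t^jq$ for all $j$. The hodograph transformation $x\leftrightarrow q$ turns (L7) into
$$\tfrac12q_t^2-b(x)q_xq_t+\frac{q_{xx}^2}{2a(x)^4}+d_2(x)q_x^2.$$
So (L7) is linearisable for all $a$, $b$ and $d_2$.

The remaining systems correspond to those of [1] as follows, modulo total derivatives.

- For $\epsilon=\beta=0$, (N2), (N3) and (N6) are (L3), (L2) and (L8), with $d$ replaced by $-d$ in the last case.
- (N4) and (N5) are the hodograph transforms of (L5) and (L6).

Recursion operators generating symmetries of unbounded order for these five systems are given in [1, §6]. In (N2), (N3) and (N6), the constants $\epsilon$ and $\beta$ add translations in $x$ and $q$ to the flow, and these commute with the hierarchies. So (N1)–(N6) have symmetries of unbounded order and are formally integrable.

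### 5.2. Lagr. (N7) and (N8): formal recursion operators

In both cases $e=g=0$. By (3.4), $D_t-\mathsf M$ is a right factor of $\mathcal J$, so $S_+=\mathsf M$. Put $\mathsf L=D^2-V(x)$ and consider the triangular system
$$\phi_t=-\mathsf L\phi,\qquad \psi_t=\mathsf L\psi+f(x,\phi). \tag{5.1}$$

For (N8), system (3.1) is (5.1) with $\phi=p$ and $\psi=q$, where $f$ is the inverse function of $G_z$. Here $\mathsf M=\mathsf L$, so $R_+=\mathsf L$ solves (2.2).

For (N7), system (3.1) is
$$p_t=-p_{xx}+pp_x-2V',\qquad q_t=q_{xx}+pq_x+a(x),$$
and $\mathsf M=D^2+pD$. It follows from (5.1) with $f=a'/\phi$ through the Cole–Hopf type substitution
$$p=-2\phi_x/\phi,\qquad q_x=\phi\psi. \tag{5.2}$$
Indeed, for arbitrary $\phi$ and $\psi$,
$$v_t-v_{xx}-D(pv)=\phi\,(\psi_t-\mathsf L\psi)+\psi\,(\phi_t+\mathsf L\phi). \tag{5.3}$$
When $\phi_t=-\mathsf L\phi$, this gives the operator identity
$$\phi^{-1}D\,(D_t-\mathsf M)=(D_t-\mathsf L)\,\phi^{-1}D. \tag{5.4}$$
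Therefore (2.2) has the solution
$$R_+=D^{-1}\phi\,\mathsf L\,\phi^{-1}D=D^{-1}\big((D+\tfrac12p)^2-V\big)D,$$
whose coefficients are local. This completes the proof of Theorem 1. ∎

By (4.4), the hodograph transform of (L4) is (N7) with the same $a$ and with $V=d/2$. The operators $\Lambda_\pm$ for (N7) do not contain the undifferentiated $q$, which is the variable $x$ of (L4). Thus **(L4) satisfies all the integrability conditions of [1], for every $a$ and $d$.**

### 5.3. Symmetries of the triangular system

We use a version of the symbolic method (see [7]). For a differential function $Z$ and a dependent variable $\varphi$, with $\varphi_i=D^i\varphi$, define the $j$-th symbol
$$Z^{(j)}=\sum\frac{\partial^jZ}{\partial\varphi_{i_1}\cdots\partial\varphi_{i_j}}\,k_1^{i_1}\cdots k_j^{i_j}.$$
Suppose that $\varphi_t=\varepsilon\varphi_{xx}+\cdots$ is affine in the $\varphi_i$, and that any other variable in $Z$ evolves independently of $\varphi$. Let $\mathsf N=\varepsilon'D^2+\cdots$ have coefficients independent of the $\varphi_i$.

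By the Leibniz rule, the leading homogeneous part of the $j$-th symbol of $(D_t-\mathsf N)Z$ is that of $Z^{(j)}$ multiplied by
$$\varepsilon\sum k_i^2-\varepsilon'\Big(\sum k_i\Big)^2, \tag{5.5}$$
provided this polynomial is nonzero. For $\varepsilon,\varepsilon'=\pm1$, it vanishes identically only if $j=1$ and $\varepsilon=\varepsilon'$.

**Lemma 3.** *Let $\Phi$ and $\Psi$ be differential functions on (5.1) such that, for a constant $c$,*
$$(D_t+\mathsf L)\Phi=c\phi,\qquad (D_t-\mathsf L)\Psi=f_\phi\Phi-c\psi. \tag{5.6}$$

(a) *Then $\Phi=\mathsf X\phi+\chi(x)$ and $\Psi=\mathsf Y\psi+Z$. Here $Z$ is independent of the $\psi_i$, and $\mathsf X,\mathsf Y$ are differential operators with coefficients depending only on $x$, such that $[\mathsf L,\mathsf X]=[\mathsf L,\mathsf Y]=c$.*

(b) *Suppose $f$ is not a polynomial in $\phi$. Then, after subtracting a constant multiple of $(\phi_t,\psi_t)$, we have $Z=Z(x)$, $\mathsf X=\alpha D+b_1(x)$ and $\mathsf Y=\alpha D+b_2(x)$, with $\alpha$ constant.*

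*Proof.* (a) Apply (5.5) to the first symbol of $\Phi$ in $\psi$, then to its second symbol in $\phi$, and then to the second symbol of $\Psi$ in $\psi$. All three vanish. This gives the stated form of $\Phi$, with $[\mathsf L,\mathsf X]=c$, and shows that $\Psi$ is affine in the $\psi_i$.

The part of (5.6) linear in $\psi$ is $\mathsf Y_t+[\mathsf Y,\mathsf L]=-c$. It expresses $D$ of each coefficient of $\mathsf Y$ through the higher coefficients and functions of $x$. By downward induction, all the coefficients depend only on $x$.

(b) The rest of (5.6) is
$$(D_t-\mathsf L)Z=f_\phi(\mathsf X\phi+\chi)-\mathsf Yf. \tag{5.7}$$
Let $n$ be the larger of the orders of $\mathsf X$ and $\mathsf Y$. Let $\alpha_1,\alpha_2$ be their coefficients of $D^n$, which are constant by (a).

For $n,j\ge2$, the leading part of the $j$-th symbol of the right side of (5.7) is
$$\partial_\phi^jf\cdot\Big(\alpha_1\sum k_i^n-\alpha_2\Big(\sum k_i\Big)^n\Big).$$
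Since $\partial^j_\phi f\ne0$ for every $j$, (5.5) shows that the second factor is divisible by
$$\kappa_j=\sum k_i^2+\Big(\sum k_i\Big)^2.$$

Suppose $n\ge3$. Take $j=n$ and let $k_1,\dots,k_n$ be the $n$-th roots of unity. Then $\sum k_i=\sum k_i^2=0$ and $\sum k_i^n=n$, so $\alpha_1=0$. The nondegenerate form $\kappa_n$ does not divide a power of a linear form, so $\alpha_2=0$ as well. This is a contradiction.

If $n=2$, divisibility by $\kappa_2$ gives $\alpha_2=-\alpha_1$. Subtracting a multiple of $(\phi_t,\psi_t)$ reduces to $n\le1$.

For $n\le1$, the first symbol of the right side of (5.7) has degree at most one. By (5.5), $Z=Z(x)$. That symbol must then vanish, so $\mathsf X$ and $\mathsf Y$ have the same coefficient of $D$. ∎

### 5.4. Lagr. (N7) and (N8): higher symmetries

For a differential operator $\mathsf X$ with coefficients depending on $x$, let $W_{\mathsf X}$ be the bilinear expression in $\phi$ and $\psi$ defined by
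$$DW_{\mathsf X}=\psi\,\mathsf X\phi-\phi\,\mathsf X^\dagger\psi .$$
It is invariant under the scaling $(\phi,\psi)\mapsto(\lambda\phi,\psi/\lambda)$. By (5.2) it is therefore a differential function of $v$ and $p$. If $\mathsf X$ has order $n\geq1$, the highest derivative of $q$ in $W_{\mathsf X}$ is $q_n$.

**Theorem 2.** (i) *System (N8) has no higher symmetries.*

(ii) *System (N7) with $a'\neq0$ has no higher symmetries.*

(iii) *For constant $a$, the symmetries of (N7) are exactly*
$$Q=c_0q+c_1+W_{\mathsf X},\qquad [\mathsf L,\mathsf X]\in\mathbf C,\qquad c_0,c_1\in\mathbf C,\qquad c_0a=0.$$

*Proof.* (i) The inverse function of a polynomial of degree at least two is not a polynomial. Apply Lemma 3(b) with $c=0$.

(ii) A symmetry is a solution of
$$(D_t+\mathsf M^\dagger)P=0,\qquad (D_t-\mathsf M)Q=vP.$$
We lift it to (5.1).

First, let $Y$ depend only on $x$ and the $p_i$, and suppose $(D_t-\mathsf M)Y=0$. Then $Y$ is constant. Indeed, if $p_i$ were its highest argument, the coefficient of $p_{i+2}$ would be $-2Y_{p_i}\neq0$. So $Y=Y(x)$, and $Y''+pY'=0$ gives $Y'=0$.

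By (5.5), $P$ is independent of the $q_i$ and $Q$ is affine in them. The remark just made applies to $Y=Q_q$, so $Q_q=c_0$ is constant.

Next, $D_tP=D(-DP+pP)$, so $P$ is a conserved density of the equation for $p$. Its variational derivative solves the adjoint linearised equation $(D_t-\mathsf M)Y=0$, and so is constant. Hence $P$ is a constant multiple of $p$ plus a trivial function. Since $p=-2D\log\phi$, we can write
$$P=-2D(\Phi/\phi)$$
with $\Phi$ a differential function of $\phi$.

The adjoint of (5.4) gives $(D_t+\mathsf L)\Phi=c\phi$ for a constant $c$. Define $\Psi$ by
$$DQ=\phi\Psi+\psi\Phi.$$
It is a differential function of $\phi$ and $\psi$, because $Q_q$ is constant. Linearising (5.3) gives the second equation of (5.6).

Lemma 3(a) now applies. Since $P$ and $DQ$ are invariant under the scaling, $\chi=0$ and $Z$ is homogeneous of degree $-1$ in $\phi$.

If $a'\ne0$, then $f=a'/\phi$ is not a polynomial. Subtract a multiple of $q_t$ from $Q$ as in Lemma 3(b). Then $Z=Z(x)$, so $Z=0$ by homogeneity, and
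$$DQ=\alpha w+(b_1+b_2)v.$$
Thus $Q$ depends only on $(x,q,v)$.

(iii) If $a'=0$, then $f=0$. Equations (5.7) and (5.5) give $Z=Z(x)$, so again $Z=0$. Therefore
$$D(Q-c_0q)=\psi\,\mathsf X\phi+\phi\,(\mathsf Y-c_0)\psi,$$
where $Q-c_0q$ is a differential function of $\phi$ and $\psi$. Taking the variational derivative in $\psi$ gives $\mathsf Y-c_0=-\mathsf X^\dagger$. So $Q=c_0q+c_1+W_{\mathsf X}$.

Conversely, let $[\mathsf L,\mathsf X]=c$. Then $(\Phi,\Psi)=(\mathsf X\phi,-\mathsf X^\dagger\psi)$ solves (5.6). Put $P=-2D(\Phi/\phi)$. Reversing the steps above shows that $(D_t+\mathsf M^\dagger)P=0$ and that $(D_t-\mathsf M)W_{\mathsf X}-vP$ is constant. This expression is linear and homogeneous in the $\psi_i$, so it is zero. Finally, $(D_t-\mathsf M)q=a$, which gives the condition $c_0a=0$. ∎

In case (iii), the operators $\mathsf X=\mathsf L^j$ give symmetries of unbounded order for every $V$. Powers of $\mathsf L$ also remove any leading term of even order from $\mathsf X$. So further symmetries exist exactly when $[\mathsf L,\mathsf X]=c$ has a solution of odd order. For $c=0$ this means that $V$ is a finite-gap potential. For $c\neq0$ it is the string equation of the Painlevé I hierarchy [9].

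For example, $\mathsf X=D^3-\frac32VD-\frac34V'$ gives a symmetry when
$$V''=3V^2+\lambda_1x+\lambda_0 .$$
The case $\lambda_0=\lambda_1=0$ is the subcase $d''=\frac32d^2$ found in [1]. The case $\lambda_1\neq0$ is the first Painlevé equation, which is known to govern third order symmetry operators of the Schrödinger equation [10].

Theorems 1 and 2 and §5.1 together give the classification by symmetries.

**Theorem 3.** *The Euler–Lagrange equation of (1.1) has symmetries of unbounded order if and only if $\mathscr L$ is equivalent to one of (N1)–(N6), or to (N7) with constant $a$. In particular, $N=2$. Every other formally integrable Lagrangian (1.1) has no higher symmetry.*

## 6. Final conclusions and discussion

Both questions left open in [1] are answered. Family (L7) is always linearisable. Family (L4) is always formally integrable, and it has higher symmetries if and only if $a$ is constant. No further computation of canonical densities could have detected this restriction, since all of them are conserved.

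The proof of necessity uses only the seven densities $\rho_{-1},\dots,\rho_5$. It is independent of the computation in [1] and confirms that list, up to the translations described in §5.1.

Polynomial dependence on $q_t$ is used in Proposition 3 and in §4.1, and it is a real restriction. For example, $h=p^3+q_x^3$ gives the modified Boussinesq system, whose Lagrangian contains $(q_t-q_{xx})^{3/2}$. Lemma 1 and the conditions (3.5)–(3.6) remain valid for such Lagrangians, but we have not classified them.
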